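\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Gr\"unbaum's Inequality For Many Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum's inequality and its non-central version estimate the volume that one half-space cuts from a convex body. We treat arbitrarily many half-spaces at once. If $K\subset\RR^n$ has its centroid at the origin and the non-central cut at level $\alpha$ is made in every direction, the part that survives is $K\cap(-\alpha K)$. We prove that its volume is at least $(1-e^{-c\alpha})^n|K|$ for all $\alpha>0$, which is optimal up to the absolute constant $c$. We also find the exact exponential rate of the discarded volume when $\log n\ll\alpha\ll n$. By the same method, Gr\"unbaum's constant $1/e$ improves to $1/2-\eps$ when the centroid is replaced by polynomially many points, and $1/2$ is the limit.
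\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a \textit{convex body} in $\RR^n$, $n\ge2$, that is, a compact convex set with interior points. We call $K$ \textit{centered} if its centroid $|K|^{-1}\int_Kx\,dx$ is the origin. We use $|\cdot|$ for the volume of a set and for the Euclidean length of a vector. The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line unless they carry a subscript. Gr\"unbaum \cite{G} proved that a half-space $H$ whose boundary passes through the centroid of $K$ satisfies
\begin{align}
\frac{|K\cap H|}{|K|}\le1-\left(\frac n{n+1}\right)^n<1-\frac1e.\label{eq:G}
\end{align}
Letwin and Yaskin \cite{LY} moved the boundary away from the centroid. For a centered $K$ with support function $h_K$, a unit vector $\xi$ and $\alpha\in(-1,n)$, they found the best bounds for the relative volume of $K$ in
\begin{align*}
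H_\alpha^+(\xi)=\{x\in\RR^n:\inner x\xi\ge\alpha h_K(-\xi)\}.
\end{align*}
For $\alpha\ge0$ and a cone whose base has outer normal $-\xi$, this relative volume is
\begin{align}
\left(\frac{n-\alpha}{n+1}\right)^n,\label{eq:cone}
\end{align}
which is close to $e^{-\alpha-1}$ in high dimensions. The planar case goes back to \cite{SY}. Versions of \eqref{eq:G} for sections, projections and the sphere are in \cite{MSZ}, \cite{SZ}, \cite{MRTY}.

All these results concern one half-space at a time. For $\alpha>0$ the sets $H_\alpha^+(\xi)$ are exactly the outer supporting half-spaces of $-\alpha K$, so removing all of them leaves $K\cap(-\alpha K)$, up to a null set. How much of the volume survives? For $\alpha\ge n$ all of it does, by the Minkowski--Radon inclusion $K\subset-nK$. For general $\alpha>0$, the inequality $|K||L|\le|K+L||K\cap(-L)|$ of Milman and Pajor \cite{MP}, valid for centered $K$ and $L$, gives
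\begin{align}
|K\cap(-\alpha K)|\ge\left(1-\frac1{1+\alpha}\right)^n|K|.\label{eq:MP}
\end{align}
We show in Theorem \ref{thm:main} that the polynomial loss in \eqref{eq:MP} can be replaced by an exponential one:
\begin{align}
|K\cap(-\alpha K)|\ge\left(1-e^{-c\alpha}\right)^n|K|\quad\text{for all }\alpha>0.\label{eq:main}
\end{align}
Thus, up to a constant factor in $\alpha$, the whole continuum of cuts costs no more than $n$ independent cuts of size \eqref{eq:cone}. The simplex shows that this is optimal. In particular, for $0<\eps<1/2$ every centered $K$ contains a convex body $K'$ with $|K'|\ge e^{-\eps n}|K|$ and $-K'\subset C\log(1/\eps)K'$, whereas \eqref{eq:MP} gives $1/\eps$ in place of the logarithm. We deduce \eqref{eq:main} from Theorem \ref{thm:comp}, a dimension-free comparison of any two isotropic log-concave measures. In Theorem \ref{thm:rate} we prove moreover that
\begin{align*}
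|K\setminus(-\alpha K)|\le\exp\left(-\alpha+C\alpha^{2/3}(\log n)^{1/3}\right)|K|.
\end{align*}
So for $\log n\ll\alpha\ll n$ the union of all the caps obeys the same exponential rate as the single cap \eqref{eq:cone}.

The closest earlier work is that of Bizeul and Klartag \cite{BK}. Building on \cite{EL}, they compared the mean of a gauge under an isotropic log-concave measure with its Gaussian mean, up to powers of $\log n$. It follows that most of $K$ lies in $-\alpha K$ once $\alpha$ is a suitable power of $\log n$. Letwin's third moment bound \cite{L} lowers that power, and we regard the order of magnitude $\alpha\asymp\log n$ for this particular statement as essentially known. What is new in \eqref{eq:main} is the optimal profile at every level $\alpha$, down to bounded ones. We do not determine the best $c$. Nor do we improve the known bounds \cite{HSTV}, \cite{CHMT} at $\alpha=1$, where it is a classical open problem whether the simplex is extremal \cite{G2}.

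Our method also answers a second question about many cuts. Inequality \eqref{eq:G} says that one point, the centroid, meets every convex subset of $K$ of relative volume at least $1-1/e$. What can be achieved with more points? Theorem \ref{thm:points} shows that for every $\eps>0$ there are at most $n^{k(\eps)}$ points that meet every convex subset of relative volume at least $1/2+\eps$. In other words, however one cuts $K$ through each of these points, little more than half of the volume remains. In high dimensions the constant $1/2$ cannot be lowered for any body, even with $\exp(n^{1/4})$ points, and for the simplex $n/\log^3n$ points do no better than the centroid alone. So $1/2$ is the exact volume reduction per round for cutting-plane methods that query polynomially many points in parallel.

The proofs use Eldan's stochastic localization \cite{E}. The idea of counting exceptional eigenvalues of its covariance process with a convex potential comes from \cite{Gu}, and the comparison of martingales with Gaussians comes from \cite{EL} and \cite{BK}. The new steps are to carry the exceptional eigenvalues along as an error term, to convert this error into relative entropy, and to count the asymmetric directions by a second moment argument.

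\section{Preliminaries}

The \textit{support function} of a compact set $K$ is $h_K(\xi)=\max_{x\in K}\inner x\xi$. A random vector is \textit{log-concave} if it has a log-concave density, and \textit{isotropic} if it has mean $0$ and covariance matrix $I$. A uniform random point of a centered convex body becomes isotropic after a linear map. We write $G$ for a standard Gaussian vector in $\RR^n$ and $s_+=\max(s,0)$. Functions of symmetric matrices are defined through their eigenvalues.

If $X$ is isotropic and log-concave and $|\xi|=1$, then $\inner X\xi$ is log-concave, its density is at most $1$, and
\begin{align}
\PP(|\inner X\xi|\ge r)\le e^{1-r};\label{eq:tail}
\end{align}
see \cite[Section 5]{LV}. For a single cap, the following standard estimate will suffice.

\begin{lemma}\label{lem:1d}
Let $Y$ be a bounded log-concave random variable with $\EE Y=0$ and $Y\ge-1$. Then $\EE Y^2\le1$, and $\PP(Y\ge s)\le(1+s)e^{-s}$ for $s\ge0$.
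\end{lemma}

\begin{proof}
Let $p$ be the density of $Y+1$. The set $\{x\ge0:p(x)>e^{-x}\}$ is a bounded interval. Given a convex $\varphi$, let $\ell$ be the affine function that agrees with $\varphi$ at its endpoints. Then $(\varphi-\ell)(p-e^{-x})\le0$, and the two densities have the same mean, so $\EE\varphi(Y+1)\le\int_0^\infty\varphi(x)e^{-x}dx$. Take $\varphi(x)=(x-1)^2$ for the first claim. For the second, take $\varphi(x)=e^{sx/(1+s)}$ and apply Markov's inequality.
\end{proof}

The next bound is due to Letwin \cite{L}; see also \cite{CK}. It is recent and all our exponents depend on it, so we give a proof by the moment map method of those papers.

\begin{lemma}\label{lem:third}
Let $X$ be isotropic and log-concave, let $|\theta|=1$, and put $T=\EE[\inner X\theta X\otimes X]$. Then $\tr T^2\le8$.
\end{lemma}

\begin{proof}
By approximation we may assume that $X$ has density $e^{-V}$ on a bounded open convex set $\Omega$, where $V$ is convex and smooth with bounded derivatives of all orders. By \cite{BB}, there is a smooth convex $\psi$ on $\RR^n$ such that $e^{-\psi}$ is a probability density, $\nabla\psi$ is a diffeomorphism onto $\Omega$, and $H=\nabla^2\psi$ satisfies
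\begin{align}
\log\det H=-\psi+V(\nabla\psi).\label{eq:MA}
\end{align}
By \cite[Theorem 1]{K}, $H$ is bounded. In this proof $\EE$ is integration against $e^{-\psi}$, so that $\nabla\psi$ is distributed as $X$, and subscripts on $\psi$ and $H$ denote derivatives. Integration by parts gives $\EE H=\EE[\nabla\psi\otimes\nabla\psi]=I$. Set
\begin{align*}
Lu=\tr(H^{-1}\nabla^2u)-\inner{\nabla V(\nabla\psi)}{\nabla u},\qquad Q_{ab}=\tr(H^{-1}H_aH^{-1}H_b).
\end{align*}
Differentiating \eqref{eq:MA} once shows that $Lu=e^\psi\operatorname{div}(e^{-\psi}H^{-1}\nabla u)$. Differentiating twice gives
\begin{align}
LH=-H+Q+H\,\nabla^2V(\nabla\psi)\,H\ge-H+Q.\label{eq:LH}
\end{align}

We claim that $\EE LF\le0$ if $F$ is smooth and bounded and $LF$ is bounded below. The function $L\psi$ is bounded, and integrating it against $(2R-\psi)_+$ gives $\EE[1_{\{\psi<2R\}}\inner{H^{-1}\nabla\psi}{\nabla\psi}]=O(R)$. Let $\chi_R=\chi(\psi/R)$, where $\chi$ is smooth and decreases from $1$ to $0$ on $[1,2]$. Then $\EE|L\chi_R|=O(1/R)$, so $\EE[\chi_RLF]=\EE[FL\chi_R]\to0$. Fatou's lemma proves the claim.

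With $F=\inner{H\theta}\theta$ we obtain $\EE\inner{Q\theta}\theta\le1$. Next, let $B\ge0$ be a constant matrix and put
\begin{align*}
F=\tr(BHBH),\qquad\Gamma=\sum_{i,j}(H^{-1})_{ij}\tr(BH_iBH_j).
\end{align*}
By \eqref{eq:LH}, $\frac12LF\ge-F+\tr(BHBQ)+\Gamma$. At a given point, choose linear coordinates in which $H=I$ and the contravariant tensor $B$ is diagonal, with entries $b_i$. The symmetry of $\psi_{ijk}$ yields
\begin{align*}
\tr(BHBQ)=\sum_{i,j,k}b_i^2\psi_{ijk}^2\ge\sum_{i,j,k}b_ib_j\psi_{ijk}^2=\Gamma.
\end{align*}
Hence $2\EE\Gamma\le\EE F$. The Brascamp--Lieb inequality $\operatorname{Var}u\le\EE\inner{H^{-1}\nabla u}{\nabla u}$ of \cite{BL}, summed over the entries of $B^{1/2}HB^{1/2}$, gives $\EE F-\tr B^2\le\EE\Gamma$. Therefore $\EE F\le2\tr B^2$. Taking $B=|T|$, we get $\EE\tr(THTH)\le\EE\tr(|T|H|T|H)\le2\tr T^2$.

Finally, $H_\theta$ is integrable because $\inner{Q\theta}\theta$ is, and two integrations by parts give $T=2\EE H_\theta$. By the Cauchy--Schwarz inequality,
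\begin{align*}
\tr T^2=2\EE\tr(TH_\theta)\le2\big(\EE\tr(THTH)\big)^{1/2}\big(\EE\inner{Q\theta}\theta\big)^{1/2}\le2\sqrt{2\tr T^2}.&\qedhere
\end{align*}
\end{proof}

We now recall \textit{stochastic localization}; see \cite{E}, \cite{LeV} and the survey \cite{KL1}. Let $X$ be a bounded isotropic log-concave vector with law $\mu$. For $t\ge0$ and $\theta\in\RR^n$, let $\mu_{t,\theta}$ be the probability measure proportional to $e^{\inner\theta x-t|x|^2/2}d\mu(x)$. Its covariance matrix $A(t,\theta)$ is positive definite and at most $I/t$. Let $\theta_t$ be the sum of $tX$ and an independent standard Brownian motion. The conditional law of $X$ given $(\theta_s)_{s\le t}$ is $\mu_t=\mu_{t,\theta_t}$. Write $a_t$ for its mean and $A_t$ for its covariance matrix. Then $B_t=\theta_t-\int_0^ta_s\,ds$ is a Brownian motion in the filtration of $(\theta_t)$, and
\begin{align}
da_t=A_t\,dB_t,\qquad dA_t=\int(x-a_t)^{\otimes2}\inner{x-a_t}{dB_t}\,d\mu_t(x)-A_t^2\,dt.\label{eq:SL}
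\end{align}
Since $\EE|X-a_t|^2\le n/t$, we have $X=\int_0^\infty A_t\,dB_t$.

\section{Main Results}

We begin with two lemmas. The first says that for small $t$ only an exponentially small proportion of the eigenvalues of $A_t$ are far from $1$.

\begin{lemma}\label{lem:eig}
There is an absolute constant $c_0>0$ such that, for $0<\eta\le1/2$ and $0<t\le c_0\eta$,
\begin{align*}
\EE\tr\big(|A_t-I|-\eta I\big)_+\le2ne^{-c_0\eta^2/t}.
\end{align*}
\end{lemma}

\begin{proof}
For $\beta\ge1$ consider the convex function $f=\log(1+w)$, where
\begin{align*}
w=w_++w_-,\qquad w_+(x)=e^{\beta(x-1-\eta)},\qquad w_-(x)=e^{\beta(1-\eta-x)}.
\end{align*}
We have $f(x)\ge(|x-1|-\eta)_+$ and $f(1)\le2e^{-\beta\eta}$. Let $\zeta$ take the values $0,1,-1$ with probabilities proportional to $1,w_+,w_-$. Then $f'=\beta\EE\zeta$ and $f''=\beta^2\operatorname{Var}\zeta$. Since $\EE\zeta^2=w/(1+w)\le\min(1,f)$, we obtain $|f'|\le\beta f$ and $f''\le\beta^2\min(1,f)$. For $x\ge2$ we also have $\operatorname{Var}\zeta\le\EE(1-\zeta)^2\le5/(1+w)$. Hence $f''(x)\le C\beta^2e^{-x}$ for all $x\ge0$.

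Write $f'[x,y]=(f'(y)-f'(x))/(y-x)$, and $f'[x,x]=f''(x)$. We claim that
\begin{align}
xyz\,f'[x,y]\le C\beta^2\big(f(x)+f(y)+f(z)\big)\quad\text{for all }x,y,z>0.\label{eq:scalar}
\end{align}
Say $y=x+u$ with $u\ge0$. Then
\begin{align*}
xy\,f'[x,y]\le C\beta^2xe^{-x}\,\frac{(x+u)(1-e^{-u})}u\le C\beta^2x(x+1)e^{-x}\le C\beta^2.
\end{align*}
If $y>3$, then $f(y)\ge1$. If $y\le3$, then $xy\,f'[x,y]\le9\beta^2\max(f(x),f(y))$ by convexity. In both cases $xy\,f'[x,y]\le C\beta^2\min(1,f(x)+f(y))$. As $z\le3$ or $z\le2f(z)$, inequality \eqref{eq:scalar} follows.

Let $\lambda_i$ be the eigenvalues of $A_t$. Let $T_{ijk}$ be the third moments of $A_t^{-1/2}(x-a_t)$ under $\mu_t$, in a basis of eigenvectors. By Lemma \ref{lem:third}, $\sum_{j,k}T_{ijk}^2\le8$ for each $i$. The Hessian of $A\mapsto\tr f(A)$ in direction $S$ is $\sum_{i,j}f'[\lambda_i,\lambda_j]S_{ij}^2$. So by \eqref{eq:SL} and It\^o's formula, the drift of $\tr f(A_t)$ equals
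\begin{align*}
-\sum_i\lambda_i^2f'(\lambda_i)+\frac12\sum_{i,j,k}\lambda_i\lambda_j\lambda_k\,f'[\lambda_i,\lambda_j]\,T_{ijk}^2.
\end{align*}
The first term is at most $\beta\tr f(A_t)$, because $f'\ge0$ on $[1,\infty)$. The second is at most $C\beta^2\tr f(A_t)$, by \eqref{eq:scalar} and the symmetry of $T$. The martingale part has bounded coefficients since $X$ is bounded. Gronwall's inequality now gives
\begin{align*}
\EE\tr f(A_t)\le2ne^{-\beta\eta+C_0\beta^2t}.
\end{align*}
Take $\beta=\eta/(2C_0t)$ and $c_0=1/(4C_0)$.
\end{proof}

For square-integrable random vectors with mean zero, write $U\preceq_\delta V$ if they can be coupled so that
\begin{align*}
\EE\big|U-\EE(V\mid U)\big|^2\le\delta^2n.
\end{align*}
For $\delta=0$ this is the convex order. If $U\preceq_\delta V$ and $V\preceq_{\delta'}W$, glue the couplings so that $U$ and $W$ are conditionally independent given $V$. Then
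\begin{align*}
U-\EE(W\mid U)=U-\EE(V\mid U)+\EE\big(V-\EE(W\mid V)\mid U\big),
\end{align*}
so $U\preceq_{\delta+\delta'}W$.

\begin{lemma}\label{lem:couple}
Let $X$ be a bounded isotropic log-concave vector. For $\lambda\ge C$ and $\delta=e^{-c_1\lambda^2}$ we have $X\preceq_\delta\lambda G$ and $G\preceq_\delta\lambda X$.
\end{lemma}

\begin{proof}
Fix $0<t\le c_0/2$ and a Brownian motion $B'$ independent of $X$ and $(\theta_r)$. We use Lemma \ref{lem:eig} with $\eta=1/2$.

For the first relation, put $s(r)=3/2$ for $r\le t$ and $s(r)=1/r$ for $r>t$. Let $\sigma_r=\min(A_r,s(r))$, which equals $A_r$ for $r>t$. The vector
\begin{align*}
Z=\int_0^\infty\sigma_r\,dB_r+\int_0^\infty\big(s(r)^2I-\sigma_r^2\big)^{1/2}dB'_r
\end{align*}
is the limit of a continuous martingale with deterministic quadratic variation. Hence it is distributed as $\lambda G$, where $\lambda^2=9t/4+1/t$. The second integral has conditional mean zero given $X$ and $(\theta_r)$. Therefore $X-\EE(Z\mid X)=\EE(N\mid X)$, where $N=\int_0^t(A_r-\frac32I)_+dB_r$. Using $A_r\le I/r$, we get
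\begin{align*}
\EE|N|^2\le\int_0^t\frac{2n}r\,e^{-c_0/(4r)}dr\le Cne^{-c_0/(4t)}.
\end{align*}
Every large $\lambda$ arises in this way, with $1/t\ge\lambda^2/2$. This proves the first relation.

For the second, let $\sigma_r=\max(A_r,1/2)$ and $M_t=\int_0^t\sigma_r\,dB_r$. Then $M_t=a_t+N$, where now $N=\int_0^t(\frac12I-A_r)_+dB_r$ and $\EE|N|^2\le tne^{-c_0/(4t)}$. With $U_r=(2\sigma_r)^{-1}\le I$, the process
\begin{align*}
W_t=\int_0^tU_r\,dB_r+\int_0^t(I-U_r^2)^{1/2}dB'_r
\end{align*}
is a standard Brownian motion, and $M-W/2$ has zero covariation with it. Every bounded function of $W_t$ is a constant plus a stochastic integral against $W$, so $\EE(M_t\mid W_t)=W_t/2$. Also $\EE(X\mid W_t)=\EE(a_t\mid W_t)$, since $W_t$ is determined by $(\theta_r)_{r\le t}$ and $B'$. For $G=W_t/\sqrt t$ and $\lambda=2/\sqrt t$ it follows that
\begin{align*}
G-\EE(\lambda X\mid G)=\lambda\,\EE(N\mid G).
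\end{align*}
The second moment of this vector is at most $4ne^{-c_0\lambda^2/16}$.
\end{proof}

Lemma \ref{lem:couple} measures the error in Euclidean distance, which by itself says nothing about volume. The next theorem trades it for relative entropy.

\begin{theorem}\label{thm:comp}
There are absolute constants $\alpha_0,c_2>0$ with the following property. Let $X$ and $X'$ be isotropic log-concave vectors in $\RR^n$, and let $\varphi:\RR^n\to[0,\infty]$ be convex and lower semicontinuous. Then for every $\alpha\ge\alpha_0$,
\begin{align*}
-\log\EE e^{-\varphi(X)}\le\EE\varphi(\alpha X')+ne^{-c_2\alpha}.
\end{align*}
\end{theorem}

\begin{proof}
The function $\varphi$ is an increasing limit of nonnegative Lipschitz convex functions, so we may assume that it is $\Lambda$-Lipschitz. Both sides are then continuous under truncation and renormalization of $X$ and $X'$, so we may also assume that these vectors are bounded.

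Put $\lambda=\sqrt{\alpha/2}$ and $G_0=X$, and let $G_1,G_2,\dots$ be independent standard Gaussian vectors, independent of $X$. Define
\begin{align*}
m_0=\lambda^2,\quad\delta_0=(1+\lambda)e^{-c_1\lambda^2},\qquad m_j=(\lambda^2+j/c_1)^{1/2},\quad\delta_j=e^{-c_1\lambda^2-j}\quad(j\ge1).
\end{align*}
By Lemma \ref{lem:couple}, $G_j\preceq_{\delta_j}m_jX'$ for every $j\ge0$; for $j=0$ we pass through $\lambda G$. Hence $G_j=Y_j+R_j$, where $Y_j$ and $R_j$ are functions of $G_j$ with mean zero, $\EE|R_j|^2\le\delta_j^2n$, and $Y_j$ is a conditional expectation of a copy of $m_jX'$. Jensen's inequality gives
\begin{align}
\EE\varphi(\alpha Y_j/m_j)\le\EE\varphi(\alpha X'),\qquad\varphi(0)\le\EE\varphi(\alpha X').\label{eq:jensen}
\end{align}

We absorb each error $R_{j-1}$ into the next Gaussian. Fix $J$ and set
\begin{align*}
Z_j=2^{1-j}R_{j-1}-2^{-j}G_j,\qquad S=Z_1+\dots+Z_J.
\end{align*}
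Then $\EE S=0$, and the sum telescopes to
\begin{align*}
X-S=\sum_{j=0}^J2^{-j}Y_j+2^{-J}R_J.
\end{align*}
If $\alpha_0$ is large, then $\sum_j2^{-j}m_j\le\lambda^2+\lambda+C\le\alpha$. So $\sum_j2^{-j}Y_j$ is a convex combination of $0$ and the vectors $\alpha Y_j/m_j$, and \eqref{eq:jensen} yields
\begin{align}
\EE\varphi(X-S)\le\EE\varphi(\alpha X')+\Lambda2^{-J}\delta_J\sqrt n.\label{eq:shift}
\end{align}

Let $P$ be the law of $(X,Z_1,\dots,Z_J)$ and $Q$ the law of $(X,2^{-1}G_1,\dots,2^{-J}G_J)$. The vectors $X,Z_1,\dots,Z_{j-1}$ determine $R_{j-1}$. Given them, $Z_j$ is Gaussian with mean $2^{1-j}R_{j-1}$ and covariance $4^{-j}I$. By the chain rule for relative entropy,
\begin{align}
D(P\,\|\,Q)=2\sum_{j=1}^J\EE|R_{j-1}|^2\le2n\sum_{j\ge0}\delta_j^2\le ne^{-c_2\alpha}.\label{eq:KL}
\end{align}

The function $\Psi(z)=\log\EE e^{-\varphi(X-z)}$ is Lipschitz, and it is concave by Pr\'ekopa's theorem. Consider $u(x,z_1,\dots,z_J)=-\varphi(x-s)-\Psi(s)$, where $s=\sum_jz_j$. Under $Q$ the first coordinate is independent of the others, so $\int e^u\,dQ=1$. The Gibbs variational inequality gives $\int u\,dP\le D(P\,\|\,Q)$. Since $\EE S=0$, we conclude that
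\begin{align*}
-\Psi(0)\le-\EE\Psi(S)\le\EE\varphi(X-S)+D(P\,\|\,Q).
\end{align*}
Insert \eqref{eq:shift} and \eqref{eq:KL}, and let $J\to\infty$.
\end{proof}

\begin{remark}\label{rem:two}
Suppose that the uniform measures on two convex bodies $K$ and $L$ are both isotropic. Taking $\varphi=0$ on $\alpha L$ and $\varphi=\infty$ elsewhere, we obtain
\begin{align*}
|K\cap\alpha L|\ge\exp\left(-ne^{-c_2\alpha}\right)|K|\quad\text{for all }\alpha\ge\alpha_0.
\end{align*}
The value $\alpha=\alpha_0$, with $L$ a Euclidean ball, recovers the slicing theorem of Klartag and Lehec \cite{KL2}. The value $\alpha=C\log n$ gives a partial containment of the kind proved in \cite{BK}.
\end{remark}

We can now prove the inequality for all directions at once.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every centered convex body $K\subset\RR^n$ and every $\alpha>0$,
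\begin{align*}
1-\frac{\big|K\cap\bigcup_{|\xi|=1}H_\alpha^+(\xi)\big|}{|K|}=\frac{|K\cap(-\alpha K)|}{|K|}\ge\left(1-e^{-c\alpha}\right)^n.
\end{align*}
If $K$ is a centered simplex and $\alpha\le n/2$, this ratio is at most $(1-e^{-2\alpha-1})^n$.
\end{theorem}

\begin{proof}
The identity holds because $\alpha h_K(-\xi)=h_{-\alpha K}(\xi)$. The ratio is invariant under linear maps, so assume that the uniform measure on $K$ is isotropic. For $\alpha\ge\alpha_0$, apply Remark \ref{rem:two} with $L=-K$ and use $e^{-u}\ge1-u$. For $\alpha\le\alpha_0$, use \eqref{eq:MP} together with $1+\alpha\ge e^{c\alpha}$, which holds on $[0,\alpha_0]$ when $c\le\alpha_0^{-1}\log(1+\alpha_0)$.

Now let $K$ be a centered simplex, and let $D_0,\dots,D_n$ be the barycentric coordinates of a uniform random point of $K$. The point lies in $-\alpha K$ exactly when $D_i\le(1+\alpha)/(n+1)$ for all $i$. Each of these conditions fails with probability \eqref{eq:cone}, which is at least $e^{-2\alpha-1}$ for $\alpha\le n/2$. The $D_i$ are independent exponential variables conditioned on their sum, so they are negatively associated \cite{JP}. Hence the probability that all the conditions hold is at most the product of their probabilities.
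\end{proof}

Once $\alpha$ is much larger than $\log n$, we can identify the constant in the exponent.

\begin{theorem}\label{thm:rate}
For every centered convex body $K\subset\RR^n$ and every $\alpha>0$,
\begin{align*}
|K\setminus(-\alpha K)|\le\exp\left(-\alpha+C\alpha^{2/3}(\log n)^{1/3}\right)|K|.
\end{align*}
Consequently, if $\alpha/\log n\to\infty$ and $\alpha/n\to0$, the supremum of $|K\setminus(-\alpha K)|/|K|$ over centered convex bodies is $e^{-(1+o(1))\alpha}$.
\end{theorem}

\begin{proof}
The lower bound in the last statement is \eqref{eq:cone}. For the upper bound we may assume that $\alpha\ge\log n$ and that a uniform random point $X$ of $K$ is isotropic. Put
\begin{align*}
\Sigma=\{\nu:\inner\nu x\ge-1\text{ for all }x\in K\},
\end{align*}
so that $x\notin-\alpha K$ exactly when $h_\Sigma(x)>\alpha$. By Lemma \ref{lem:1d}, $\Sigma$ lies in the unit ball. Lemma \ref{lem:couple} with $\lambda=C\sqrt{\log n}$ shows that $G$ is the sum of a random point of $\lambda K$ and a vector of expected length at most $1$. Hence $w=\EE h_\Sigma(-G)\le C\sqrt{\log n}$.

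Let $\eps=(\log n/\alpha)^{1/3}$ and $\rho=\eps\alpha$. By Sudakov's inequality \cite{LT}, $\Sigma$ contains an $\eps$-net $\mathcal N$ with $\log\#\mathcal N\le Cw^2/\eps^2\le C\rho$. Thus $h_\Sigma\le h_{\mathcal N}+g$, where
\begin{align*}
g(x)=\max\{\inner{\nu-\nu'}x:\nu,\nu'\in\Sigma,\ |\nu-\nu'|\le\eps\}.
\end{align*}
The function $g$ is convex and $\eps$-Lipschitz, and $\EE g(G)\le2w$.

Apply Lemma \ref{lem:couple} again, now with $\lambda=C\sqrt\alpha$, to write $X=Y+R$ with $Y=\EE(\lambda G\mid X)$ and $\EE|R|^2\le e^{-\alpha}$. For $u>0$, Jensen's inequality and Gaussian concentration give
\begin{align*}
\EE e^{ug(Y)}\le\EE e^{u\lambda g(G)}\le\exp\left(2u\lambda w+u^2\lambda^2\eps^2/2\right).
\end{align*}
Therefore $\PP(g(X)>r)\le2e^{-\alpha}$, where $r=2\lambda w+\lambda\eps\sqrt{2\alpha}+1\le C\rho$. If $r\ge\alpha$, there is nothing to prove. Otherwise, Lemma \ref{lem:1d} applied to each point of $\mathcal N$ yields
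\begin{align*}
\PP(h_\Sigma(X)>\alpha)\le\#\mathcal N\,(1+\alpha)e^{-\alpha+r}+2e^{-\alpha}\le e^{-\alpha+C\rho}.&\qedhere
\end{align*}
\end{proof}

We turn to cuts through many points. Call a unit vector $\xi$ \textit{$\eps$-skew} for $X$ if $\PP(\inner X\xi\ge0)\ge1/2+\eps$. There can be exponentially many almost orthogonal unit vectors, but only polynomially many of them can be skew.

\begin{lemma}\label{lem:skew}
For every $\eps>0$ there are $\gamma\in(0,1)$ and $k$, depending only on $\eps$, with the following property. If $\xi_1,\dots,\xi_N$ are $\eps$-skew for a bounded isotropic log-concave vector $X$ in $\RR^n$, and $|\inner{\xi_i}{\xi_j}|\le\gamma$ for $i\ne j$, then $N\le n^k$.
\end{lemma}

\begin{proof}
Let $\eta\le1/4$ be small in terms of $\eps$, and put $\gamma=c_0\eta^2/4$ and $t=\gamma/\log(n/\eta)$. Let $\mathcal B$ be the set of $\theta\in\RR^n$ for which $A(t,\theta)$ has an eigenvalue outside $[1-2\eta,1+2\eta]$. By Lemma \ref{lem:eig} and Markov's inequality,
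\begin{align}
\PP(\theta_t\in\mathcal B)\le2(\eta/n)^3.\label{eq:bad}
\end{align}

We claim that for each $\eps$-skew $\xi$ there is $u\in[-\frac12,\frac12]$ with $\PP(\theta_t+u\xi\in\mathcal B)\ge\eta$. Suppose not. Let $\kappa$ be the logarithmic Laplace transform of $\inner{x-a_t}\xi$ under $\mu_t$, so that $\kappa''(u)=\inner{A(t,\theta_t+u\xi)\xi}\xi$. If $\theta_t\notin\mathcal B$, the law of $\inner{x-a_t}\xi$ belongs to the family $\mathcal F$ of log-concave laws on $\RR$ with mean zero and variance in $[\frac12,\frac32]$. By \eqref{eq:tail}, $\kappa''\le C$ on $[-\frac12,\frac12]$ for every law in $\mathcal F$. Our assumption therefore gives
\begin{align*}
\EE\left[1_{\{\theta_t\notin\mathcal B\}}\int_{-1/2}^{1/2}|\kappa''(u)-1|\,du\right]\le C\eta.
\end{align*}
So with probability at least $1-C\sqrt\eta$, the law belongs to $\mathcal F$ and the integral is at most $\sqrt\eta$. The family $\mathcal F$ is weakly compact, $\kappa$ depends continuously on the law, and only the standard normal law has $\kappa(u)=u^2/2$ on $[-\frac12,\frac12]$. Hence on this event the distribution function differs from the standard normal one by a quantity that tends to $0$ with $\eta$, uniformly in $n$, $X$ and $\xi$. Moreover,
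\begin{align*}
\EE\inner{a_t}\xi^2=1-\EE\inner{A_t\xi}\xi\le3\eta.
\end{align*}
It follows that $\PP(\inner X\xi\ge0)=\EE\mu_t\{x:\inner x\xi\ge0\}<1/2+\eps$ if $\eta$ is small enough. This contradiction proves the claim.

Choose such a $u_i$ for each $\xi_i$. Write $\theta_t=tX+\sqrt t\,G$ and
\begin{align*}
\ell_i=\exp\left(u_i\inner G{\xi_i}/\sqrt t-u_i^2/(2t)\right).
\end{align*}
Translating the Gaussian vector gives $\EE[1_{\mathcal B}(\theta_t)\ell_i]=\PP(\theta_t+u_i\xi_i\in\mathcal B)\ge\eta$. Also $\EE\ell_i\ell_j=\exp(u_iu_j\inner{\xi_i}{\xi_j}/t)$. Average over $i$, and apply the Cauchy--Schwarz inequality and \eqref{eq:bad}:
\begin{align*}
\eta^2\le2(\eta/n)^3\left(e^{\gamma/t}+\frac{e^{1/t}}N\right)\le\frac{\eta^2}2+2(\eta/n)^3\frac{e^{1/t}}N.
\end{align*}
Thus $N\le e^{1/t}=(n/\eta)^{1/\gamma}$, which is at most $n^k$ for a suitable $k=k(\eps)$.
\end{proof}

\begin{theorem}\label{thm:points}
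For every $\eps\in(0,1/2)$ there are $k$ and $n_0$, depending only on $\eps$, such that the following hold for every convex body $K\subset\RR^n$.
\begin{enumerate}
\item[(i)] Some set of at most $n^k$ points meets every convex $L\subset K$ with $|L|\ge(\frac12+\eps)|K|$.
\item[(ii)] If $n\ge n_0$, every set of at most $\exp(n^{1/4})$ points misses some convex $L\subset K$ with $|L|\ge(\frac12-\eps)|K|$.
\item[(iii)] If $n\ge n_0$ and $K$ is a simplex, every set of at most $n/\log^3n$ points misses some convex $L\subset K$ with $|L|\ge(1-\frac1e-\eps)|K|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements are affinely invariant, so assume that a uniform random point $X$ of $K$ is isotropic.

(i) Take $\gamma$ from Lemma \ref{lem:skew}, applied with $\eps/2$. Let $\mathcal N$ be a maximal set of $\eps/2$-skew vectors whose pairwise inner products are at most $\gamma$ in absolute value. Put
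\begin{align*}
W=\frac2\gamma\conv\big(\{0\}\cup\mathcal N\cup(-\mathcal N)\big).
\end{align*}
Then $h_W\ge0$, and by maximality $h_W(\xi)\ge2$ for every $\eps/2$-skew $\xi$. Let $\tau=\eps/4$ and $m=\lceil100/(\gamma\tau)^2\rceil$, and let $P$ consist of all averages of $m$ vertices of $W$, with repetitions allowed. By Lemma \ref{lem:skew}, $\#P\le n^k$ with $k=k(\eps)$. Every point of $W$ is the mean of a random vertex, and averaging $m$ independent copies shows that it is within $2/(\gamma\sqrt m)\le\tau/5$ of $P$.

Suppose that a convex set $L\subset K$ with $|L|\ge(\frac12+\eps)|K|$ misses $P$, and let $b$ be its centroid. For a unit vector $\xi$ put $s(\xi)=\inf_{x\in L}\inner x\xi$. Conditionally on $X\in L$, the density of $\inner X\xi$ is at most $2$, so $\inner b\xi\ge s(\xi)+1/4$. Hence $L$ contains the open ball of radius $1/4$ about $b$. The Cauchy--Schwarz inequality gives $|b|^2\le|K\setminus L|/|L|\le1$.

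Every point of $L'=(1-\tau)L+\tau b$ is the center of an open ball of radius $\tau/4$ contained in $L$. Therefore $L'$ is disjoint from $W$. Separating these two convex sets, we find a unit vector $\xi$ with
\begin{align}
h_W(\xi)\le(1-\tau)s(\xi)+\tau.\label{eq:sep}
\end{align}
In particular $s(\xi)\ge-2\tau$. The density of $\inner X\xi$ is at most $1$, so
\begin{align*}
\PP(\inner X\xi\ge0)\ge\frac{|L|}{|K|}-2\tau\ge\frac12+\frac\eps2.
\end{align*}
Thus $\xi$ is $\eps/2$-skew and $h_W(\xi)\ge2$. Now \eqref{eq:sep} gives $s(\xi)\ge2$, and Chebyshev's inequality gives $|L|\le|K|/4$, a contradiction.

(ii) Let $P$ be the given set and $r=2n^{1/4}$. For each $p\in P$ with $|p|\ge r$, remove from $K$ the half-space $\{x:\inner xp\ge|p|^2\}$, which contains $p$. By \eqref{eq:tail}, the relative volume lost is at most $\#P\,e^{1-r}=o(1)$. For a uniform random unit vector $\xi$ and $|p|<r$,
\begin{align*}
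\PP(|\inner p\xi|>\eps/2)\le2e^{-\eps^2\sqrt n/32}.
\end{align*}
So for large $n$ some $\xi$ satisfies $|\inner p\xi|\le\eps/2$ for all the remaining points. Replacing $\xi$ by $-\xi$ if necessary, we have $\PP(\inner X\xi\ge0)\ge1/2$. Let $L$ be the part of what is left of $K$ on which $\inner x\xi>\eps/2$. It is convex, misses $P$, and has relative volume at least $1/2-\eps/2-o(1)$.

(iii) Remove the points with $|p|\ge r=2\log n$ in the same way. The isotropic simplex is regular, so its outer unit facet normals satisfy $\sum_{i=0}^n\inner p{\xi_i}^2=\frac{n+1}n|p|^2$. Summed over the remaining points, this is at most $2r^2\#P=o(n)$. Hence for large $n$ some $\xi=\xi_i$ has $|\inner p\xi|\le\eps/2$ for all of them. For this direction $\PP(\inner X\xi\ge0)=1-(n/(n+1))^n$, and we finish as in (ii).
\end{proof}

\end{document}
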